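\documentclass{article}
\title{Nearly K\"ahler geometry without holonomy classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rema}{Remark}[section]
\newtheorem{coro}{Corollary}[section]
\numberwithin{equation}{section}
\newenvironment{dem}{\noindent{\bf Proof} : \\}{ q.e.d.\par\medskip}

\newcommand{\bn}{\overline{\nabla}}
\newcommand{\bR}{\overline{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Ho}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Nagy's decomposition theorem for complete strict nearly
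K\"ahler manifolds, including the division of the homogeneous factors into four
types. Neither Berger's holonomy theorem nor the theorem of Cleyton and Swann is
used, and no other classification takes their place. Reducible holonomy is treated
by comparing the signs of partial Ricci tensors, and irreducible holonomy by an
identity in the exterior algebra, evaluated on a highest weight vector.
\end{abstract}

\section{Introduction}

A nearly K\"ahler manifold carries a canonical Hermitian connection whose torsion
is a parallel three-form \cite{Gray,Kiri}. The holonomy group of this connection
has to preserve that form, and this leaves very little room for the geometry. The
precise statement is the following theorem of P.-A. Nagy \cite[Theorem 1.1]{Nagy2}.

\begin{teo}\label{main}
Every complete, simply connected, strict nearly K\"ahler manifold is a Riemannian
product of nearly K\"ahler manifolds, each of which is : \\
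- of dimension $6$, or \\
- homogeneous of type I, II, III or IV, or \\
- the twistor space of a quaternionic K\"ahler manifold of positive scalar
curvature, with its canonical nearly K\"ahler structure.
\end{teo}

The four types are recalled in definitions \ref{d12} and \ref{d34}. The first class
contains inhomogeneous examples \cite{FH}. By recently announced proofs of the
LeBrun--Salamon conjecture \cite{OAI,HLW} the members of the third class should all
be homogeneous; we make no use of this.

The proof in \cite{Nagy2} appeals twice to the classification of Riemannian
holonomy groups. When the Hermitian holonomy is irreducible it quotes a theorem of
Cleyton and Swann \cite{CS}, which is obtained from that classification (see
\cite{MS} for a corrected and extended version). In the complex reducible case a
series of splittings leads to a fibration. An ideal is then found in the holonomy
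algebra of the base, the curvature operator is computed on it, and the groups in
Berger's list are examined in turn. The argument was reorganised in terms of
holonomy systems in \cite{Nagy3}. Gonz\'alez D\'avila and Mart\'{\i}n Cabrera
\cite{GM} used Nagy's results to describe the irreducible summands of the holonomy
representation. The fibration has since been extended to arbitrary parallel skew
torsion \cite{CMS,MS}, and the recognition of twistor spaces, which goes back to
\cite{BM,Nagy1}, has been given local proofs by Alexandrov \cite{Alex} and Stecker
\cite{St}. We know of no earlier proof of theorem \ref{main} that avoids the
holonomy classification.

Our proof is organised as follows. In section 3 we attach a partial Ricci tensor to
each irreducible summand of the holonomy representation. It annihilates the torsion
and is nonpositive on the other summands. This shows at once that a manifold which
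does not split has at most three summands, and it locates the torsion. Section 4
treats the case of one summand. There we show that, unless the curvature is
parallel, the contraction of the torsion with a highest weight vector is a
decomposable two-form, and this forces dimension $6$. These two arguments are the
new part of the paper. In section 5 Schur's lemma shows that with two or three
summands either the curvature is parallel or the manifold fibers in $2$-spheres. In
section 6 the second case is identified with a twistor space, along known lines.
The holonomy algebra of the base is never computed, and the second Bianchi identity
is not needed.

\section{Preliminaries}

Let $(M^{2n},g,J)$ be a connected almost Hermitian manifold with Levi-Civita
connection $\nabla$. It is nearly K\"ahler if $(\nabla_XJ)X=0$ for all $X$, and
strict if moreover $\nabla_XJ\neq0$ for $X\neq0$. Throughout the paper $M$ is
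strict nearly K\"ahler, complete and simply connected. We put
$$T(X,Y)=(\nabla_XJ)JY,\qquad \bn_XY=\nabla_XY+\tfrac12T(X,Y),$$
and $\bR(X,Y)=[\bn_X,\bn_Y]-\bn_{[X,Y]}$. Two symmetric endomorphisms $r$ and $C$
are defined, using an orthonormal basis $\{f_a\}$, by
$$g(rX,Y)=\sum_a g(T(X,f_a),T(Y,f_a)),\qquad C=5r-4Ric.$$
In the notation of \cite{Gray,Nagy2} these are $Ric-Ric^{\star}$ and
$Ric-5Ric^{\star}$. We take for granted the following basic identities
\cite{Gray,Kiri,BM,FI}.

\begin{itemize}
\item[(a)] The connection $\bn$ preserves $g$ and $J$, its torsion is $T$, and
$\bn T=0$.
\item[(b)] The tensor $g(T(X,Y),Z)$ is totally skew and
$T(JX,Y)=-JT(X,Y)$. The Nijenhuis tensor of $J$ is a nonzero constant multiple
of $T$.
\item[(c)] As for any metric connection with parallel skew torsion,
$g(\bR(X,Y)Z,W)$ is symmetric in the pairs $(X,Y)$ and $(Z,W)$, the cyclic sums of
$\bR(X,Y)Z$ and of $T(T(X,Y),Z)$ are equal, and the Ricci tensors of $\nabla$ and
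$\bn$ are related by $Ric=\overline{Ric}+\frac14r$.
\end{itemize}

Fix a point $m$ and let $G$ be the holonomy group of $\bn$ at $m$. It is connected,
since $M$ is simply connected. We extend all tensors complex linearly and write
$\la x,y\ra=g(x,\bar y)$. Then $G$ acts unitarily on $E=T^{1,0}_mM$, and the
complex submodules of $E$ correspond to the $J$-invariant $\bn$-parallel
distributions. The complexified Lie algebra $\g\subseteq\mathfrak{gl}(E)$ of $G$ is
closed under taking adjoints. By $\{e_k\}$ we always mean a unitary basis of $E$.

By (b) we have $T(E,\overline E)=0$ and $T(E,E)\subseteq\overline E$. Thus the
torsion is encoded in the $G$-invariant form
$$\psi\in\Lambda^3E^*,\qquad \psi(x,y,z)=g(T(x,y),z).$$
Strictness says that $\psi_x=\psi(x,\cdot,\cdot)$ is nonzero for $x\neq0$. In
particular $n\geq3$. The endomorphism $r$ commutes with $G$ and is positive
definite, being given on $E$ by
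\begin{equation}\label{r}
\la rx,y\ra=\sum_k\la T(x,e_k),T(y,e_k)\ra
=\sum_{k,l}\psi(x,e_k,e_l)\overline{\psi(y,e_k,e_l)}.
\end{equation}
Parallel transport identifies the triples $(E,G,\psi)$ at different points, so the
choice of $m$ is immaterial.

Pair symmetry gives $\bR(E,E)=0$, because the curvature preserves the isotropic
space $E$. Hence $\bR$ is determined by the elements $\bR(x,\bar y)$ of $\g$, with
$x,y$ in $E$, and these satisfy $\bR(x,\bar y)^*=\bR(y,\bar x)$. For the vectors
$x,\bar y,z$ the Bianchi identity in (c) reads
$\bR(x,\bar y)z-\bR(z,\bar y)x=T(T(z,x),\bar y)$, that is
\begin{equation}\label{bianchi}
\la\bR(x,\bar y)z-\bR(z,\bar y)x,w\ra=-\la T(x,z),T(y,w)\ra
\end{equation}
for all $x,y,z,w$ in $E$.

\begin{defi}
A K\"ahler curvature tensor on a Hermitian vector space $U$ is a linear map
$K:U\otimes\overline U\to\mathfrak{gl}(U)$ such that
$$K(x,\bar y)z=K(z,\bar y)x,\qquad K(x,\bar y)^*=K(y,\bar x).$$
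We denote by $\K$ the real vector space of K\"ahler curvature tensors on $E$ with
values in $\g$.
\end{defi}

For such a tensor $\la K(x,\bar y)z,w\ra$ is symmetric in $x,z$ and also in $y,w$.
The space $\K$ is $G$-invariant. The right side of (\ref{bianchi}) is parallel, and
so is the bundle of holonomy algebras. Therefore
\begin{equation}\label{dR}
\bn_X\bR\in\K\quad\mbox{for all } X\in T_mM.
\end{equation}
This observation also underlies \cite{CS}. In particular $\K=0$ implies
$\bn\,\bR=0$.

\begin{lema}\label{ext}
Suppose that $\bn\,\bR=0$. Then every unitary map between tangent spaces of $M$
which preserves $T$ and $\bR$ is the differential of a holomorphic isometry. In
particular the holomorphic isometries act transitively on $M$.
\end{lema}
\begin{dem}
On a simply connected manifold with a complete connection whose torsion and
curvature are parallel, a linear isomorphism of tangent spaces preserving these two
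tensors extends to an affine transformation \cite[Ch.~VI, Theorem 7.8]{KN}. This
applies to $\bn$, which has the same geodesics as $\nabla$. The extension of a
unitary map preserves $g$ and $J$, as they are parallel. For the last assertion,
extend the parallel transports.
\end{dem}

Let us call $M$ {\it indecomposable} if $E$ has no submodule $U\neq0,E$ with
$T(U,U^{\perp})=0$. If such a submodule exists, then $\psi$ is the sum of a form on
$U$ and a form on $U^\perp$. The two corresponding distributions are then parallel
for $\nabla=\bn-\frac12T$, and $M$ is a Riemannian product by de Rham's theorem.
The structure $J$ is a product too, since it preserves both distributions and
$(\nabla_XJ)Y=0$ when $X,Y$ are tangent to different factors. The factors are again
strict nearly K\"ahler, complete and simply connected. By induction on the
dimension it suffices to prove theorem \ref{main} for indecomposable manifolds, and
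{\it from now on $M$ is assumed indecomposable}.

\section{Partial Ricci tensors and reducibility}

In this section we determine how the holonomy representation can decompose.
Splitting each eigenspace of $r$, we obtain an orthogonal sum of irreducible
submodules
$$E=E_1\oplus\cdots\oplus E_p$$
such that $r$ is a scalar $r_i>0$ on $E_i$. With a basis adapted to this sum we set
$$\rho_i=\sum_{e_k\in E_i}\bR(e_k,\bar e_k)\in\g,\qquad \rho=\rho_1+\cdots+\rho_p.$$
By pair symmetry, $\la\rho_ix,y\ra$ is the trace of $\bR(x,\bar y)$ on $E_i$. The
next lemma combines two known facts. The mixed curvature components are determined
by the torsion (compare \cite[Lemma 3.1]{Nagy2}), and the contraction of $\bR$ with
$r$ in the complex trace vanishes \cite{Gray}. We prove both.

\begin{lema}\label{signs}
Each $\rho_i$ acts on each $E_j$ as a real scalar $c_{ij}$. For $i\neq j$ and a
unit vector $z$ in $E_j$ we have
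\begin{equation}\label{cij}
c_{ij}=-\sum_{e_k\in E_i}|T(e_k,z)|^2.
\end{equation}
Thus $c_{ij}\leq0$ for $i\neq j$, with equality if and only if $T(E_i,E_j)=0$.
Moreover $c_{jj}\geq0$, and $c_{jj}>0$ if $p\geq2$.
\end{lema}
\begin{dem}
Let $x\in E_i$ and $z\in E_j$ with $i\neq j$. As $\bR(z,\bar x)x$ lies in $E_i$,
formula (\ref{bianchi}) gives $\la\bR(x,\bar x)z,z\ra=-|T(x,z)|^2$. Hence
$\la\rho_iz,z\ra$ is the right side of (\ref{cij}), which is a $G$-invariant
Hermitian form on $E_j$. Since $\rho_i$ preserves $E_j$, it is a scalar there by
Schur's lemma.

Every $a$ in $\g$ annihilates $\psi$. Taking the scalar product of $a\cdot\psi$
with $\psi$ and using (\ref{r}) we get
$$0=\sum_{k,l,q}\psi(ae_k,e_l,e_q)\overline{\psi(e_k,e_l,e_q)}=\tr(ra).$$
For $a=\bR(x,\bar y)$ this says that $\sum_ir_i\rho_i=0$. So $\rho_j$ acts on $E_j$
as the scalar $c_{jj}=-r_j^{-1}\sum_{i\neq j}r_ic_{ij}\geq0$. It vanishes only if
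$T(E_j,E_j^{\perp})=0$, that is only if $E_j=E$.
\end{dem}

\begin{pro}\label{three}
After renumbering the summands, one of the following holds : \\
(i) $p=1$; \\
(ii) $p=2$ and $\psi\in E_1^*\otimes\Lambda^2E_2^*$; \\
(iii) $p=3$ and $\psi\in E_1^*\otimes E_2^*\otimes E_3^*$.
\end{pro}
\begin{dem}
Suppose that $\psi(E_j,E_k,E_l)\neq0$, where the indices need not be distinct. As
$\rho_i$ annihilates $\psi$, we have
\begin{equation}\label{sum}
c_{ij}+c_{ik}+c_{il}=0\quad\mbox{for every } i.
\end{equation}
If $i\notin\{j,k,l\}$ the three terms are nonpositive, so they all vanish. Hence
$U=E_j+E_k+E_l$ satisfies $T(U,U^\perp)=0$, and $U=E$. Thus every nonzero component
of $\psi$ involves all the summands. This gives $p\leq3$ and settles the case $p=3$.
If $p=2$ and both $\psi(E_1,E_1,E_2)$ and $\psi(E_1,E_2,E_2)$ were nonzero, then
(\ref{sum}) would give $2c_{11}+c_{12}=c_{11}+2c_{12}=0$. This contradicts
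$c_{11}>0$.
\end{dem}

The same numbers contain all the metric information we need. The positivity of the
Ricci tensor was first proved in \cite{Nagy1}.

\begin{coro}\label{ricci}
(i) The Ricci tensor of $g$ is positive and $M$ is compact. \\
(ii) If $p=3$, then $C$ acts on $E_j$ as $6r_j-2(r_1+r_2+r_3)$.
\end{coro}
\begin{dem}
By (\ref{bianchi}) and (\ref{r}),
$$\overline{Ric}(\bar y,x)=\sum_k\la\bR(e_k,\bar y)x,e_k\ra=\la(\rho+r)x,y\ra,$$
while $\overline{Ric}(E,E)=0$. Therefore $Ric=\rho+\frac54r$ and $C=-4\rho$ on $E$.
Comparing (\ref{r}) with (\ref{cij}) we see that $r_j+\sum_{i\neq j}c_{ij}\geq0$. As
$c_{jj}\geq0$ we obtain $\rho+r\geq0$, so $Ric\geq\frac14r$. The eigenvalues of $r$
are constant, and Myers' theorem gives (i).

Let $p=3$ and $\{i,j,k\}=\{1,2,3\}$. For $z$ in $E_j$ the form $\psi_z$ only pairs
$E_i$ with $E_k$, so (\ref{r}) and (\ref{cij}) give $c_{ij}=-\frac12r_j$. Then
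$c_{jj}=\frac12(r_i+r_k)$ by (\ref{sum}). Hence $\rho=\frac12(r_i+r_k)-r_j$ on $E_j$,
which proves (ii).
\end{dem}

\section{The irreducible case}

In this section we suppose that $p=1$, and we show that $\K=0$ unless $n=3$. To
each $K$ in $\K$ we attach the self-adjoint endomorphism $\widehat K$ of
$E\otimes E$ given by
$$\la\widehat K(x\otimes z),y\otimes w\ra=\la K(x,\bar y)z,w\ra.$$
We also consider the $G$-equivariant map
$$P:E\otimes E\to\Lambda^4E^*,\qquad P(x\otimes z)=\psi_x\wedge\psi_z.$$

\begin{lema}\label{wedge}
We have $P\widehat K=0$ for every $K$ in $\K$.
\end{lema}
\begin{dem}
Fix $x$ in $E$, write $\psi_k=\psi_{e_k}$, and define one-forms
$\kappa_{kl}=\kappa_{lk}$ on $E$ by $\kappa_{kl}(z)=\la K(x,\bar e_l)z,e_k\ra$. The
fact that $K(x,\bar e_l)$ annihilates $\psi$ reads
\begin{equation}\label{kappa}
\sum_k\kappa_{kl}\wedge\psi_k=0\quad\mbox{for every } l.
\end{equation}
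Taking the interior product with $z$ gives
$\sum_k\kappa_{kl}(z)\psi_k=\sum_k\kappa_{kl}\wedge\iota_z\psi_k$. We multiply by
$\psi_l$ and sum over $l$ to find
$$P\widehat K(x\otimes z)=\sum_{k,l}\kappa_{kl}(z)\,\psi_k\wedge\psi_l
=-\sum_k\iota_z\psi_k\wedge\Big(\sum_l\kappa_{lk}\wedge\psi_l\Big).$$
The inner sum vanishes by (\ref{kappa}).
\end{dem}

We now test curvature tensors on an extremal weight vector, a familiar device in
holonomy theory (see for instance \cite{Sch}). Only the first facts about highest
weights are required. Since $\g$ is the complexification of a Lie algebra of
skew-Hermitian maps, it has a triangular decomposition
$\g=\mathfrak n_-\oplus\mathfrak t\oplus\mathfrak n_+$ in which taking adjoints
exchanges $\mathfrak n_-$ and $\mathfrak n_+$. Let $v$ be a unit highest weight
vector of $E$. Then $\mathfrak n_+v=0$, the vector $v$ generates $E$ under
$\mathfrak n_-$, and $v\otimes v$ spans its weight space in $E\otimes E$.

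\begin{lema}\label{high}
If $\widehat K(v\otimes v)=0$ for every $K$ in $\K$, then $\K=0$.
\end{lema}
\begin{dem}
The common kernel of the maps $\widehat K$ is a submodule of $E\otimes E$, so it
contains $av\otimes v+v\otimes av$ for every $a$ in $\g$. By the symmetry of $K$
this means that $K(v,\bar y)av=0$ for all $K$, $y$ and $a$. Choose
$a=K(y,\bar v)$. Then $a^*av=0$, hence $av=0$, that is
$K(v,\bar v)y=K(y,\bar v)v=0$.

Thus $v\otimes\bar v$ lies in the common kernel $W\subseteq E\otimes\overline E$ of
the elements of $\K$, which is again a submodule. For $b$ in $\mathfrak n_-$ we have
$$b\cdot(x\otimes\bar v)=bx\otimes\bar v-x\otimes\overline{b^*v}=bx\otimes\bar v,$$
so $E\otimes\bar v\subseteq W$. As the $G$-orbit of $v$ spans $E$, it follows that
$W=E\otimes\overline E$.
\end{dem}

\begin{teo}\label{irr}
If $p=1$ and $\K\neq0$, then $n=3$.
\end{teo}
\begin{dem}
The map $P^*P$ is equivariant, so it preserves weight spaces and
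$P^*P(v\otimes v)=c\,v\otimes v$, where $c=|\psi_v\wedge\psi_v|^2$. Taking adjoints
in lemma \ref{wedge} gives $\widehat KP^*=0$, hence $c\,\widehat K(v\otimes v)=0$
for all $K$. By lemma \ref{high} we must have $c=0$.

Thus $\psi_v\wedge\psi_v=0$, and the nonzero two-form $\psi_v$ has rank two. Its
kernel contains $v$, so we can choose the unitary basis with $e_1=v$ and
$\psi_{e_1}=\mu\,e^2\wedge e^3$, where $\mu\neq0$. Since $r$ is a scalar, (\ref{r})
shows that
$$\sum_{k,l}|\psi(x,e_k,e_l)|^2=2|\mu|^2$$
for every unit vector $x$. For $x=e_2$ and $x=e_3$ this sum is already exhausted by
the terms coming from $\psi(e_1,e_2,e_3)=\mu$. Hence $\psi(U,U^\perp,E)=0$, where
$U$ is the span of $e_1,e_2,e_3$.

Now let $a\in\g$, $z\in U^\perp$ and $x,y\in U$. Then
$$\psi(az,x,y)=-\psi(z,ax,y)-\psi(z,x,ay)=0.$$
As $\psi$ restricts to a volume form on $U$, the $U$-component of $az$ is zero. So
$U^\perp$ is a proper submodule of $E$, and it vanishes.
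\end{dem}

\begin{defi}\label{d12}
Suppose that $\bn\,\bR=0$ and that $E$ is irreducible. Then $M$ is homogeneous of
type I if $n\geq4$ and $T_mM$ is irreducible as a real representation of $G$. It is
homogeneous of type II if $TM$ is an orthogonal sum $\mathcal W\oplus J\mathcal W$
for some $\bn$-parallel distribution $\mathcal W$.
\end{defi}

\begin{coro}\label{c12}
If $p=1$ and $n>3$, then $M$ is homogeneous of type I or II.
\end{coro}
\begin{dem}
We have $\bn\,\bR=0$ by theorem \ref{irr} and (\ref{dR}). The rest is a standard
fact of linear algebra, which we prove as in \cite{Ni}. Suppose that $W\neq0,T_mM$
is a real invariant subspace, and let $\sigma$ be the orthogonal reflection in $W$.
The symmetric map $\frac12(\sigma-J\sigma J)$ commutes with $J$ and $G$, so it is a
real scalar $\lambda$. Then $\sigma-\lambda$ anticommutes with $J$, so its spectrum
$\{1-\lambda,-1-\lambda\}$ is symmetric about zero. Hence $\lambda=0$ and
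$JW=W^\perp$.
\end{dem}

\section{The canonical fibration}

In this section we suppose that $p\geq2$, with the summands numbered as in
proposition \ref{three}. If $p=3$ and two of the numbers $r_i$ coincide, we also
arrange that $r_2=r_3$. Let $V=E_1$ and $H=V^\perp$, and let $TM=\V\oplus\Ho$ be the
corresponding $\bn$-parallel splitting. In both cases
$\psi\in V^*\otimes\Lambda^2H^*$, so
\begin{equation}\label{special}
T(\V,\V)=0,\qquad T(\V,\Ho)\subseteq\Ho,\qquad T(\Ho,\Ho)\subseteq\V.
\end{equation}
A vector $\xi$ in $\V$ orthogonal to $T(\Ho,\Ho)$ satisfies $T(\xi,\cdot)=0$, so by
strictness $T(\Ho,\Ho)$ spans $\V$. These are the conditions which define
{\it special algebraic torsion} in \cite{Nagy2}.

We first determine when $\K$ can be nonzero. The tool is the algebraic part of de
Rham's theorem, used for the same purpose in \cite[Section 4]{CS}.

\begin{lema}\label{blocks}
Let $U$ be a Hermitian vector space. \\
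(i) Suppose that the values of a K\"ahler curvature tensor $K$ preserve the summands
of an orthogonal decomposition $U=\bigoplus U_i$. If each of $x,y,z,w$ lies in a
summand, then $\la K(x,\bar y)z,w\ra=0$ unless all four lie in the same one. \\
(ii) Suppose that $U$ is an irreducible unitary $G$-module, and let
$\mathcal S\neq0$ be a $G$-invariant space of K\"ahler curvature tensors on $U$.
Then the span $\mathfrak k$ of their values acts irreducibly on $U$.
\end{lema}
\begin{dem}
(i) If the expression is nonzero, then $z$ and $w$ lie in the same summand. By the
symmetries of $K$, so do $x$ and $w$, and so do $z$ and $y$.

(ii) As $\mathfrak k$ is closed under adjoints, $U$ is an orthogonal sum of
$\mathfrak k$-irreducible subspaces $U_i$. By (i) some $K(x,\bar y)$ is nonzero on
one of them, say $U_1$, and zero on the others. So $U_1$ is isomorphic to no other
summand, and is an isotypic component. The group $G$ normalises $\mathfrak k$, hence
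permutes the finitely many isotypic components. Being connected it preserves $U_1$,
and $U_1=U$.
\end{dem}

\begin{pro}\label{red}
Every $K$ in $\K$ vanishes as soon as one of its arguments lies in $V$. If
$\K\neq0$, then $p=2$ and $\dim_{\mathbb C}V=1$.
\end{pro}
\begin{dem}
Let $x,y,z$ be in $V$. By lemma \ref{blocks}, (i), the element $a=K(x,\bar y)$ of
$\g$ is zero on $H$. Since it annihilates $\psi$, we get $\psi(az,H,H)=0$. As $az$
lies in $V$ this means $\psi_{az}=0$, so $az=0$. Together with lemma \ref{blocks},
(i), this proves the first assertion. If $p=3$ the argument applies to each of the
three summands, and $\K=0$.

Suppose that $p=2$ and $\K\neq0$. The span $\mathfrak k$ of the values of the
elements of $\K$ acts trivially on $V$, and irreducibly on $H$ by lemma
\ref{blocks}, (ii). Hence $x\mapsto\psi_x$ embeds $V$ in the space of
$\mathfrak k$-invariant bilinear forms on $H$. By Schur's lemma this space has
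dimension at most one.
\end{dem}

The next statement is due to Nagy \cite[Section 4]{Nagy2}. We construct the
fibration as he does, but the curvature properties of the leaves are now already at
hand.

\begin{pro}\label{fib}
The distribution $\V$ is tangent to the fibers of a Riemannian submersion
$\pi:(M,g)\to(N,h)$ onto a compact, simply connected manifold. The fibers are totally
geodesic, and they are compact, simply connected, irreducible Hermitian symmetric
spaces. If $\bn\,\bR=0$, then $N$ is a symmetric space.
\end{pro}
\begin{dem}
For sections $\xi,\eta$ of $\V$ we have $\nabla_\xi\eta=\bn_\xi\eta\in\V$ by
(\ref{special}). So $\V$ is integrable, and its leaves are totally geodesic,
complete and K\"ahler. Their curvature is the restriction of $\bR$ to $\V$, and their
Ricci tensor is the restriction of $\rho_1$, namely the constant $c_{11}>0$. By
Myers' theorem the leaves are compact. A compact K\"ahler manifold of positive Ricci
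curvature is simply connected \cite{Kob}.

By (\ref{dR}) and proposition \ref{red}, the restriction of $\bR$ to $\V$ is
$\bn$-parallel on all of $M$. So the leaves are Hermitian symmetric, and their
curvature is a nonzero $G$-invariant K\"ahler curvature tensor on $V$. Its values
act irreducibly on $V$ by lemma \ref{blocks}, (ii). As the de Rham factors of a
K\"ahler manifold are K\"ahler, the leaves are irreducible.

By Reeb's stability theorem \cite[Section 2.3]{MM}, a compact simply connected leaf
has arbitrarily small saturated neighbourhoods foliated as the product of the leaf
with a disc. Hence the leaves are the fibers of a smooth bundle $\pi:M\to N$. The base
is compact and simply connected, because $M$ is and the fibers are connected. For
$X,Y$ in $\Ho$ the expression $g(\nabla_X\xi,Y)=-\frac12g(T(X,\xi),Y)$ is skew in $X$
and $Y$. So the Lie derivative of $g$ along $\xi$ vanishes on $\Ho$, and $g|_{\Ho}$
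descends to a metric $h$ on $N$.

Finally let $\bn\,\bR=0$, and let $\sigma$ be $1$ on $\V_m$ and $-1$ on $\Ho_m$. This
unitary map preserves $T$ by (\ref{special}). It commutes with every $\bR(X,Y)$, so it
preserves $\bR$ by pair symmetry. Its extension given by lemma \ref{ext} preserves
the parallel distribution $\V$. It therefore induces an isometry of $N$ which fixes
$\pi(m)$ and has differential $-1$ there. As $m$ is arbitrary, $N$ is symmetric.
\end{dem}

One calls $\pi$ the {\it canonical fibration}. For $\xi$ in $\V$ let $T_\xi$ be the
restriction of $T(\xi,\cdot)$ to $\Ho$. With an orthonormal basis $\{\xi_a\}$ of $\V$
we define an endomorphism of $\Ho$ by
$$F=-\sum_a(\nabla_{\xi_a}J)^2=-\sum_aT_{\xi_a}^2.$$
For $X$ in $\Ho$ the skew map $T(X,\cdot)$ sends $\V$ to $\Ho$ and $\Ho$ to $\V$. Its
two blocks have the same norm, so $r=2F$ on $\Ho$.

\begin{defi}\label{d34}
Suppose that $\bn\,\bR=0$, that $M$ has special algebraic torsion, and that the
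canonical fibration has irreducible fibers and symmetric base. Then $M$ is
homogeneous of type III if $C$ has exactly three eigenvalues, and homogeneous of
type IV if $F$ has a single eigenvalue.
\end{defi}

\begin{coro}\label{c34}
If $p\geq2$ and $\bn\,\bR=0$, then $M$ is homogeneous of type III or IV.
\end{coro}
\begin{dem}
In view of proposition \ref{fib} we only have to count eigenvalues. If $p=3$ and
$r_1,r_2,r_3$ are distinct, then $C$ has three eigenvalues by corollary \ref{ricci}.
In all other cases our numbering makes $r=2F$ a scalar on $\Ho$.
\end{dem}

\begin{rema}
(i) We have written $\bn\,\bR=0$ and the properties of the fibration into the
definitions of the types. In \cite{Nagy2} they are partly derived afterwards.
Including them can only strengthen theorem \ref{main}. \\
(ii) Definition 6.1 of the arXiv text of \cite{Nagy2} speaks of two eigenvalues of
$F$ for type IV. We read this as a misprint: the standing hypothesis of that
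section, and the case left over by the preceding one, is that $F$ has a single
eigenvalue. \\
(iii) In \cite{GM} types III and IV are separated instead by the reducibility of
$\Ho$. These are our cases $p=3$ and $p=2$, so that version of the theorem is
obtained as well. For $p=2$ the module $\Ho_m$ is also real irreducible, since the
element $\sqrt{-1}\rho_1$ of the holonomy algebra acts on it as $c_{12}J\neq0$.
\end{rema}

\section{The twistor case}

In this section we treat the case left open by proposition \ref{red}. Recall that a
Riemannian manifold $(N^{4k},h)$, $k\geq2$, is quaternionic K\"ahler if it carries a
parallel bundle $Q$ of skew endomorphisms, locally spanned by anticommuting almost
complex structures $I_1,I_2$ and $I_1I_2$. Its twistor space is the $2$-sphere bundle
$Z=\{I\in Q:I^2=-1\}$. The Levi-Civita connection $\nabla^h$ splits $T_IZ$ into a
horizontal space, identified with the tangent space of $N$, and the vertical space
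$\{A\in Q:AI=-IA\}$, which we norm by $A^2=-|A|^2$.

For $t>0$ let $g_t$ be the orthogonal sum of $h$ and $t|\cdot|^2$. Let $J_-$ be the
almost complex structure of Eells and Salamon \cite{ES}, equal to $I$ on the
horizontal space and to $A\mapsto-IA$ on the vertical space. If $h$ has positive
scalar curvature, one of the pairs $(g_t,J_-)$ is nearly K\"ahler \cite{AGI,Nagy1},
and this is by definition the canonical nearly K\"ahler structure of $Z$.

The following result is known \cite{Nagy1,Alex,St}. We include a proof, in which
the quaternionic structure is the one written down by Stecker \cite{St}.

\begin{pro}\label{tw}
If $p=2$, $\dim_{\mathbb C}V=1$ and $n>3$, then $(N,h)$ is quaternionic K\"ahler of
positive scalar curvature, and $M$ is isomorphic to its twistor space with the
canonical nearly K\"ahler structure.
\end{pro}
\begin{dem}
Let $I=J|_{\Ho}$. For $\xi$ in $\V$ the skew map $T_\xi$ anticommutes with $I$, and
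$T_{J\xi}=-IT_\xi$. If $|\xi|=1$ then $\xi,J\xi$ is an orthonormal basis of $\V$, so
$F=-2T_\xi^2$. As $F=\frac12r_2$, we obtain
\begin{equation}\label{quat}
T_\xi^2=-\tfrac14r_2|\xi|^2\quad\mbox{for all }\xi\in\V.
\end{equation}
Hence $\widetilde Q=\mathbb RI\oplus\{T_\xi:\xi\in\V\}$ is locally spanned by two
anticommuting complex structures on $\Ho$ and their product. It is $\bn$-parallel
and closed under commutators. The rank $2n-2$ of $\Ho$ is thus a multiple of $4$, and
it is at least $8$.

We identify $\Ho$ with $\pi^*TN$ and let $D$ be the pull-back of $\nabla^h$. We claim
that
\begin{equation}\label{D}
D_X=\bn_X\quad(X\in\Ho),\qquad D_\xi=\bn_\xi-T_\xi\quad(\xi\in\V).
\end{equation}
It suffices to check this on the horizontal lift $Y$ of a vector field on $N$. Both
$D_XY$ and $\bn_XY$ equal the horizontal part of $\nabla_XY$. Also $D_\xi Y=0$, while
the horizontal part of $T(\xi,Y)=\bn_\xi Y-\bn_Y\xi-[\xi,Y]$ gives
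$\bn_\xi Y=T_\xi Y$.

By (\ref{D}) the bundle $\widetilde Q$ is $D$-parallel. As the fibers of $\pi$ are
connected, $\widetilde Q=\pi^*Q$ for a $\nabla^h$-parallel bundle $Q$, and $N$ is
quaternionic K\"ahler. For a Riemannian submersion with totally geodesic fibers one
has $Ric^h(\pi_*X,\pi_*X)\geq Ric(X,X)$ for horizontal $X$ \cite[9.36]{Besse}. So the
scalar curvature of $h$ is positive by corollary \ref{ricci}.

The section $I$ of $\pi^*Q$ is a map $f:M\to Z$ over $N$. The horizontal part of $df$
is $d\pi$ and its vertical part is $DI$. By (\ref{D}),
$$D_XI=0,\qquad D_\xi I=-[T_\xi,I]=2IT_\xi.$$
It follows that $D_{J\xi}I=-I\,D_\xi I$, and $|D_\xi I|^2=r_2|\xi|^2$ by (\ref{quat}).
Thus $df\circ J=J_-\circ df$, and $f$ is a local isometry onto $(Z,g_t)$ for
$t=1/r_2$. Since $M$ is compact and $Z$ is simply connected, $f$ is an isometry.

It remains to see that no other $(g_s,J_-)$ is nearly K\"ahler. The tensor $T$,
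transported to $Z$, is a multiple of the Nijenhuis tensor of $J_-$. So if $(g_s,J_-)$
is nearly K\"ahler, (b) gives
$$g_s(T(X,Y),\xi)=g_s(T(\xi,X),Y)$$
for horizontal $X,Y$ and vertical $\xi$. The left side is proportional to $s$ and
not identically zero, and the right side does not depend on $s$. Hence $s=t$.
\end{dem}

We can now prove theorem \ref{main}. By section 2 we may assume that $M$ is
indecomposable, and there is nothing to prove if $n=3$. Let $n>3$. If $p=1$, then $M$
is homogeneous of type I or II by corollary \ref{c12}. If $p\geq2$ and $\K=0$, it is
homogeneous of type III or IV by (\ref{dR}) and corollary \ref{c34}. In these cases
the holomorphic isometries act transitively by lemma \ref{ext}. If $p\geq2$ and
$\K\neq0$, then $M$ is a twistor space by propositions \ref{red} and \ref{tw}. This
completes the proof.

\end{document}
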